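\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dir}[2]{{\uparrow_{#1}^{#2}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lipschitz contractibility without gradient flows]
{Local Lipschitz contractibility of Alexandrov spaces without gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mitsuishi and Yamaguchi that finite
dimensional Alexandrov spaces are strongly locally Lipschitz contractible.
We move finitely many points along geodesics for a short time, and obtain
the contraction by compactness. The theory of semiconcave functions and
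their gradient flows is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Small balls in an Alexandrov space are topological cones, by the work of
Perelman \cite{Per}. For questions about area or mass, one needs to contract
them by Lipschitz maps, and the topological statement does not provide such
maps. Mitsuishi and Yamaguchi \cite{MY} constructed them in the following
form. We write $U(p,r)$ and $B(p,r)$ for open and closed balls, and $|xy|$
for distance.

\begin{definition}[\cite{MY}]
A metric space $X$ is \emph{strongly locally Lipschitz contractible} (SLLC)
if each $p\in X$ admits a radius $r>0$ and a Lipschitz map
$h:U(p,r)\times[0,1]\to U(p,r)$ such that $h(x,0)=x$ and $h(x,1)=p$ for all
$x$, and $h(U(p,r')\times[0,1])=U(p,r')$ for all $r'<r$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{MY}}]\label{thm:main}
If $X$ is an Alexandrov space of finite dimension, with curvature locally
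bounded below, then $X$ is SLLC.
\end{theorem}

The proof in \cite{MY} has two parts. A chain of estimates on comparison
angles shows that the distance from a small sphere about $p$ increases
toward $p$. The contraction is then supplied by the gradient flow theory of
Perelman and Petrunin \cite{PP}, \cite{Pet}. The later constructions known
to us (\cite{MYgood}, \cite[\S3]{FMY}, \cite[\S6]{YZ}) also rest on that
theory, several of them together with Perelman's strictly concave
functions. The existence of gradient curves is itself a technical result;
the recent lectures \cite{KLP}, for example, omit its proof.

We simplify both parts. The angle estimates are replaced by one inequality
for hinges, applied once at $p$ and once at a nearby point. The flow is
replaced by the observation that it suffices to move a \emph{finite} set
for a \emph{short} time, which may depend on the set in any way. Geodesics
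are enough for this. The only geometric facts that we quote are the
textbook facts (A) and (B) in Section \ref{sec:prelim}.

Several ingredients are borrowed. The plan of reaching $p$ by moving away
from a surrounding set is that of \cite{MY}. A minimum over a net of
directions is the device used by Perelman \cite{Per} and Kapovitch
\cite{Kap} to place a maximum at $p$. Polar vectors, and the form of
inequality \eqref{eq:pair}, come from \cite[\S1.3]{Pet}. The last step
combines Euler polygons with a reduction to finite sets like the one in
the usual proof of Kirszbraun's theorem.

\medskip\noindent
{\bf Organization}.
Section \ref{sec:prelim} states the two facts and derives the existence of
polar vectors. Section \ref{sec:proof} contains the proof of Theorem
\ref{thm:main}. Section \ref{sec:note}, which the proof does not use,
relates the argument to gradient flows.

\section{Preliminaries}\label{sec:prelim}

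As in \cite{MY}, an Alexandrov space is a complete geodesic space in which
each point has a neighborhood satisfying triangle comparison for some lower
curvature bound. Geodesics are minimizing. Let $X$ be such a space, of
finite dimension and not a single point, and fix $p\in X$. After rescaling,
the curvature is $\ge-1$ near $p$.

The space of directions $\Sigma_x$ is the completion, in the angle metric,
of the set of directions of geodesics from $x$. We write $\dir xy$ for the
direction of a chosen geodesic from $x$ to $y$. A \emph{vector} at $x$ is a
multiple $v=a\eta$ with $a\ge0$ and $\eta\in\Sigma_x$. We put $|v|=a$ and
$\ip v\zeta=a\cos\angle(\eta,\zeta)$ for $\zeta\in\Sigma_x$.

The following facts are in \cite{BGP} and \cite[Chapter 10]{BBI}. They need
only a local curvature bound; see also \cite[\S2]{LN}.
\begin{itemize}
\item[(A)] There is a compact neighborhood $W$ of $p$ in which hinge
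comparison holds: for $q,x,y\in W$, the distance $|qy|$ is at most the
third side of the hyperbolic triangle with sides $|xq|$, $|xy|$ and
included angle $\angle(\dir xq,\dir xy)$.
\item[(B)] Every $\Sigma_x$ is compact. If $\dim X\ge2$, it is a geodesic
space of curvature $\ge1$ and diameter $\le\pi$. If $\dim X=1$, it consists
of one point or of two points at distance $\pi$.
\end{itemize}

Along a unit speed geodesic in the hyperbolic plane, the distance $\rho$
from a point satisfies $\rho''\le\coth\rho$. So (A) and Taylor's formula
give
\begin{equation}\label{eq:hinge}
|qy|\le|qx|-|xy|\,\ip{\dir xq}{\dir xy}
+\tfrac12\coth\bigl(|qx|/2\bigr)\,|xy|^2
\end{equation}
whenever $q,x,y\in W$ and $0<|xy|\le|qx|/2$.

A direction need not have an opposite one. The next lemma provides the
well-known substitute, called a polar vector.

\begin{lemma}[{cf.\ \cite[\S1.3]{Pet}}]\label{lem:polar}
For every $\xi\in\Sigma_x$ there is a vector $v$ at $x$ with $|v|\le1$ such
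that $\ip v\zeta\ge-\ip\xi\zeta$ for all $\zeta\in\Sigma_x$.
\end{lemma}

\begin{proof}
Let $\eta\in\Sigma_x$ be farthest from $\xi$, and put $a=-\ip\xi\eta$. If
$a\le0$, take $v=0$. Otherwise take $v=a\eta$. The inequality is an
equality if $\dim X=1$. If $\dim X\ge2$, by continuity we need only
consider $\zeta$ joined to $\eta$ by a geodesic $\sigma$ of length
$\alpha\in(0,\pi)$, with $\sigma(0)=\eta$. The choice of $\eta$ and
triangle comparison in $\Sigma_x$ give
\[
-a\sin\alpha\le\ip\xi{\sigma(t)}\sin\alpha
\le-a\sin(\alpha-t)+\ip\xi\zeta\sin t .
\]
(The second inequality is an identity on the unit sphere.) The two ends
agree at $t=0$. Differentiating there, we get
$0\le a\cos\alpha+\ip\xi\zeta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix any $c\in(0,1)$. We begin by assigning a velocity to each point near
$p$. It need not depend continuously on the point.

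\begin{proposition}\label{prop:field}
There are $L>0$, a ball $B=B(p,r)$ with $r>0$ and $B(p,2r)\subset W$, and a
vector $v_x$ with $|v_x|\le1$ at each $x\in B\setminus\{p\}$, such that
\begin{gather}
\ip{v_x}{\dir xp}>c,\label{eq:in}\\
\ip{v_x}{\dir xy}+\ip{v_y}{\dir yx}>-L|xy|\label{eq:pair}
\end{gather}
for all distinct $x,y\in B\setminus\{p\}$ and all choices of geodesics.
\end{proposition}

\begin{proof}
Take $b\in(c,1)$. Since $\Sigma_p$ is compact, there are finitely many
geodesics from $p$ whose directions form an $(\arccos b)$-net in it.
Shorten them to a common length $R$ with $B(p,R)\subset W$. Let $Q$ be the
set of their endpoints, and put
\[
f(x)=\min_{q\in Q}|qx|,\qquad \lambda=\tfrac12\coth(2R/5).
\]
Choose $0<r\le R/5$ with $b-2\lambda r>c$. For $q\in Q$ and distinct
$x,y\in B$ we have $|xy|\le2R/5\le|qx|/2$, so \eqref{eq:hinge} holds with
last term $\lambda|xy|^2$.

Let $x\in B\setminus\{p\}$. First apply \eqref{eq:hinge} to a hinge at $p$,
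choosing $q\in Q$ with $\ip{\dir pq}{\dir px}\ge b$. As $f(p)=|qp|$ and
$f(x)\le|qx|$, we get
\begin{equation}\label{eq:peak}
\frac{f(p)-f(x)}{|px|}\ge b-\lambda|px|.
\end{equation}
Next apply it to a hinge at $x$, now choosing $q\in Q$ nearest to $x$. Let
$v_x$ be given by Lemma \ref{lem:polar} for $\xi=\dir xq$. As $f(x)=|qx|$
and $f(y)\le|qy|$, we get, for all $y\in B\setminus\{x\}$,
\begin{equation}\label{eq:slope}
\ip{v_x}{\dir xy}\ge-\ip{\dir xq}{\dir xy}
\ge\frac{f(y)-f(x)}{|xy|}-\lambda|xy|.
\end{equation}
For $y=p$, the right side is at least $b-2\lambda r>c$ by \eqref{eq:peak}.
This is \eqref{eq:in}. Adding \eqref{eq:slope} to the same inequality with
$x$ and $y$ exchanged gives \eqref{eq:pair} with $L=3\lambda$.
\end{proof}

Let $F\subset B$, and let $I$ be $[0,T]$ or $[0,\infty)$. We call a map
$F\times I\to B$, $(x,t)\mapsto\Phi_t(x)$, \emph{admissible} if for all
$x,y\in F$ and $s,t\in I$,
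\begin{itemize}
\item[(a)] $\Phi_0(x)=x$ and $|\Phi_s(x)\,\Phi_t(x)|\le|s-t|$;
\item[(b)] $|\Phi_t(x)\,\Phi_t(y)|\le e^{Lt}|xy|$;
\item[(c)] $|p\,\Phi_t(x)|\le\max\{|px|-ct,\,0\}$.
\end{itemize}

\begin{lemma}\label{lem:finite}
For every finite $F\subset B$ there are $\delta>0$ and an admissible map
$\Psi$ on $F\times[0,\delta]$.
\end{lemma}

\begin{proof}
We may assume $p\in F$. Join each pair of points of $F$ by one geodesic.
For these geodesics, \eqref{eq:in} and \eqref{eq:pair} are finitely many
strict inequalities. So we may perturb the $v_x$, $x\in F\setminus\{p\}$,
keeping their lengths and these inequalities, to make each of them point
along a geodesic. Let $\Psi_t(x)$ be the point of that geodesic at distance
$t|v_x|$ from $x$, and let $\Psi_t(p)=p$. Then (a) holds.

Let $x,y\in F\setminus\{p\}$ and let $t$ be small. By \eqref{eq:hinge} with
$q=p$,
\[
|p\,\Psi_t(x)|\le|px|-t\ip{v_x}{\dir xp}+O(t^2)\le|px|-ct.
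\]
This gives $\Psi_t(x)\in B$, condition (c), and condition (b) for pairs
containing $p$. If $x\ne y$, let $m\in B(p,2r)$ be the midpoint of the
chosen geodesic between them. By \eqref{eq:hinge} with $q=m$,
\begin{align*}
|\Psi_t(x)\,\Psi_t(y)|&\le|m\,\Psi_t(x)|+|m\,\Psi_t(y)|\\
&\le|xy|-t\bigl(\ip{v_x}{\dir xy}+\ip{v_y}{\dir yx}\bigr)+O(t^2)\\
&\le(1+Lt)|xy|,
\end{align*}
which gives (b). Since $F$ is finite, one $\delta$ works for all pairs.
\end{proof}

The remaining step uses only Lemma \ref{lem:finite} and the compactness of
$B$.

\begin{lemma}\label{lem:all}
There is an admissible map $\Phi$ on $B\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all maps $B\times[0,\infty)\to B$ satisfying
(a), continuous in $x$ or not. It contains $\Phi_t\equiv\mathrm{id}$, and
by Tychonoff's theorem it is compact under pointwise convergence. For
finite $F\subset B$ and $T\ge0$, let $K(F,T)\subset\Omega$ be the closed
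set of maps that are admissible on $F\times[0,T]$. We want a point common
to all these sets. They decrease as $F$ and $T$ grow, so it suffices to
show that each is nonempty.

Fix $F$, and note that $K(F,0)=\Omega$. Suppose that
\[
\tau=\sup\{T\mid K(F,T)\ne\emptyset\}<\infty.
\]
If $\tau>0$, then $K(F,\tau)=\bigcap_{T<\tau}K(F,T)$ by continuity in $t$,
and this is nonempty by compactness. So in either case there is
$\Phi\in K(F,\tau)$. Take $\delta$ and $\Psi$ from Lemma \ref{lem:finite}
for the finite set $\Phi_\tau(F)$, and redefine
\[
\Phi_{\tau+s}(x):=\Psi_{\min\{s,\delta\}}(\Phi_\tau(x))
\qquad(x\in F,\ s\ge0).
\]
Condition (a) persists. For $s\le\delta$, the factors $e^{L\tau}$ and
$e^{Ls}$ in (b) multiply, and the decrements $c\tau$ and $cs$ in (c) add.
Hence the new map lies in $K(F,\tau+\delta)$, contrary to the definition of
$\tau$.
\end{proof}

To finish, put $\ell=r/c$ and $h(x,t)=\Phi_{\ell t}(x)$ on
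$U(p,r)\times[0,1]$. By (a) and (b), we have $h(x,0)=x$ and
\[
|h(x,s)\,h(y,t)|\le e^{L\ell}|xy|+\ell\,|s-t|.
\]
By (c), we have $h(x,1)=p$ and $|p\,h(x,t)|\le|px|$. So for every
$r'\le r$, the map $h$ sends $U(p,r')\times[0,1]$ into $U(p,r')$, and it is
onto because $h(x,0)=x$. Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The constants are as good as those at the end of \cite[\S3]{MY}. The speed
$c$ may be as close to $1$ as we like. So may the Lipschitz constant
$e^{Lr/c}$, since $r$ can be decreased without changing $L$.
\end{remark}

\section{A note on gradient flows}\label{sec:note}

If gradient flows are taken for granted, as they are in \cite{MY}, then
\eqref{eq:peak} is the only estimate left to prove. Indeed, $f$ is
$1$-Lipschitz and $2\lambda$-concave near $B(p,2r)$, so
\cite[Lemma 1.3.3]{Pet} and \eqref{eq:peak} give
\[
\ip{\nabla_xf}{\dir xp}\ge\frac{f(p)-f(x)}{|px|}-\lambda|px|>c
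\qquad(x\in B\setminus\{p\}).
\]
Also $\nabla_pf=0$, since $p$ is a local maximum. By the first variation
formula, the gradient flow of $f$ satisfies (c). Conditions (a) and (b) are
its standard properties \cite[\S2.1]{Pet}. Thus \eqref{eq:peak} does the
work of the angle estimates in \cite[Proposition 3.1]{MY}, while Lemmas
\ref{lem:polar}, \ref{lem:finite} and \ref{lem:all} do the work of the flow
theory quoted there.

\begin{thebibliography}{MY2}

\bibitem[BBI]{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov,
\emph{A course in metric geometry},
Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem[BGP]{BGP}
Yu.~Burago, M.~Gromov and G.~Perelman,
\emph{A.~D.~Alexandrov spaces with curvature bounded below},
Russian Math. Surveys 47 (1992), no.~2, 1--58.

\bibitem[FMY]{FMY}
T.~Fujioka, A.~Mitsuishi and T.~Yamaguchi,
\emph{Lipschitz homotopy convergence of Alexandrov spaces II},
arXiv:2304.12515.

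\bibitem[K]{Kap}
V.~Kapovitch,
\emph{Regularity of limits of noncollapsing sequences of manifolds},
Geom. Funct. Anal. 12 (2002), 121--137.

\bibitem[KLP]{KLP}
V.~Kapovitch, N.~Lebedeva and A.~Petrunin,
\emph{Lectures on Alexandrov spaces with curvature bounded below},
arXiv:2607.12842.

\bibitem[LN]{LN}
N.~Lebedeva and A.~Nepechiy,
\emph{Alexandrov regions}, arXiv:2609.36973.

\bibitem[MY1]{MY}
A.~Mitsuishi and T.~Yamaguchi,
\emph{Locally Lipschitz contractibility of Alexandrov spaces and its
applications}, Pacific J. Math. 270 (2014), no.~2, 393--421;
arXiv:1303.0655.

\bibitem[MY2]{MYgood}
A.~Mitsuishi and T.~Yamaguchi,
\emph{Good coverings of Alexandrov spaces}, arXiv:1508.07110.

\bibitem[Per]{Per}
G.~Perelman,
\emph{Elements of Morse theory on Aleksandrov spaces},
St. Petersburg Math. J. 5 (1994), 205--213.

\bibitem[PP]{PP}
G.~Perelman and A.~Petrunin,
\emph{Quasigeodesics and gradient curves in Alexandrov spaces},
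preprint, 1994.

\bibitem[Pet]{Pet}
A.~Petrunin,
\emph{Semiconcave functions in Alexandrov's geometry},
Surv. Differ. Geom. 11, Int. Press, 2007, 137--201; arXiv:1304.0292.

\bibitem[YZ]{YZ}
T.~Yamaguchi and Z.~Zhang,
\emph{Limits of manifolds with boundary II}, arXiv:2504.05497.

\end{thebibliography}

\end{document}
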